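# The mixed phase and reentrance in composite spin glasses near the triple point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising spin glasses combining dense Sherrington–Kirkpatrick couplings with sparse Viana–Bray couplings, each of arbitrary bias, are analysed rigorously below their triple point. We find the scaling forms of the magnetisation, the magnetic part of the free energy and the variance of the overlap, with replica symmetry breaking included. These locate both edges of the mixed phase to second order and show that this phase is always present. On the spin glass side the magnetisation vanishes to all orders, and it vanishes exactly if the sparse couplings are symmetric or weak. As a consequence, the ±J model on an Erdős–Rényi graph of mean degree above 100 is reentrant, with an explicit boundary curvature.

## 1. Introduction

Mean field spin glasses come in two standard forms. In the Sherrington–Kirkpatrick (SK) model all pairs interact weakly, and in the Viana–Bray (VB) model each spin has a few strong bonds. Raymond and Saad [1, 2] superposed the two and studied the triple point at which the paramagnetic, spin glass and ferromagnetic phases meet. Using replicas, they found the line between the two ordered phases to first order. Their second-order stability analysis allowed only one- and two-replica fluctuations. It left open whether every ensemble has a mixed phase, in which magnetisation coexists with replica symmetry breaking (RSB).

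Several questions are decided only at second order. This is the order of the width of the mixed phase and of the first shift of the boundary by RSB. For ±J couplings it also determines whether the boundary is vertical, as Nishimori proposed [3], or reentrant, so that cooling destroys magnetic order.

Replica expansions near this point go back to Viana and Bray [4] and, with RSB, to Mottishaw [5]. For the SK model they are due to Parisi [6], and Toulouse [7] predicted a vertical boundary. Carlson *et al.* [8] proved a reentrant bifurcation for the recursion on a tree with fixed boundary conditions. Castellani *et al.* [9] treated regular graphs at zero temperature in a one-step approximation.

The strongest rigorous results on the boundary that we know are those of Pei [10]. They give verticality for SK, reentrance for fully connected $p$-spin models with $p\ge3$ as predicted in [11], and reentrance on a decorated lattice. The Mézard–Parisi formula for diluted models has also been proved recently [12]. It does not cover a ferromagnetic bias in the sparse bonds, which destroys the convexity behind its upper bound, and we do not use it.

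Here we solve the second-order problem for the composite model without a replica ansatz. Section 2 defines the model and states the results, and section 3 develops the cavity expansion. Symmetric sparse couplings are treated in section 4 and biased ones in section 5. We conclude in section 6. Two longer calculations are given in the appendices.

## 2. The model

### 2.1 Definition of the ensemble

The Hamiltonian for $N$ Ising spins is
$$\mathcal H=-\sum_{i<j}J^D_{ij}\sigma_i\sigma_j-\sum_e J^S_e\sigma_{i_e}\sigma_{j_e}.$$
The $J^D_{ij}$ are independent Gaussians of mean $J_0/N$ and variance $\tilde J/N\ge0$. There are Poisson$(\rho N/2)$ sparse bonds, with independent uniform endpoints and independent couplings of bounded law $\phi$. This is the aligned ensemble of [1], with the mixing parameter absorbed into the couplings. Using a simple Erdős–Rényi graph instead changes $O(1)$ bonds on average and does not affect the free energy.

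With $t=\tanh\beta J^S$ and $T_k=Et^k$, put
$$\lambda_1=\beta J_0+\rho T_1,\qquad\lambda_2=\beta^2\tilde J+\rho T_2,\qquad\lambda_k=\rho T_k,\quad\kappa_k=\frac{\lambda_k}{1-\lambda_k}\quad(k\ge3).$$
The triple point is $\lambda_1=\lambda_2=1$. We measure the pressure from its paramagnetic value:
$$P_N=\frac1NE\log\sum_\sigma e^{-\beta\mathcal H}-\log2-\frac{\beta^2\tilde J}4-\frac\rho2E\log\cosh\beta J^S .$$
Each sparse bond then has weight $1+t\sigma_i\sigma_j$.

For a set $B$ of replicas let $Q_B=N^{-1}\sum_i\prod_{a\in B}\sigma^a_i$. We write $Q_k=Q_{\{1,\dots,k\}}$, $M=Q_1$ and $R_{ab}=Q_{\{a,b\}}$. Gaussian and Poisson integration by parts give, up to $O(1/N)$,
$$dP_N=\sum_{k\ge1}\frac{(-1)^{k+1}}{2k}E\langle Q_k^2\rangle\,d\lambda_k.\tag{1}$$

The *symmetrised model* has $J_0=0$, uniformly random signs on the sparse couplings, and a term $hNM$ added to $-\beta\mathcal H$. Only even $k$ occur in (1) for this model, so its pressure has a limit $F(h)$ by the interpolation of [13].

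### 2.2 Results

Define $\tau$, $g$ and $w$ by
$$\tau=\tfrac12(1-\lambda_2^{-1}),\qquad g=1+3\kappa_4,\qquad\lambda_1=\sqrt{\lambda_2}+\big(\tfrac72\kappa_4-3\kappa_3+w\big)\tau^2,\tag{2}$$
and let
$$\mu(w)=2\int_0^1(w-gy^2)_+\,dy .$$
Thus $\mu$ is $0$ for $w\le0$, is $\frac43w^{3/2}g^{-1/2}$ for $0\le w\le g$, and is $2w-\frac23g$ for $w\ge g$.

Fix $0<\theta<1$ and $D<\infty$. We consider all models with $|t|\le\theta$, $\rho\le D$, $|w|\le D$ and small $\tau>0$. The limit $N\to\infty$ is taken first, and estimates apply to both upper and lower limits. Constants, and $o(1)$ terms as $\tau\to0$, are uniform over this class. Since $|\lambda_k|\le\theta^{k-2}\lambda_2$, the $\kappa_k$ are bounded.

**Theorem.** *Let $\delta>0$.*

*(i) The magnetisation and pressure satisfy*
$$E\langle M^2\rangle=\tau^3[\mu(w)+o(1)],\qquad P_N=F(0)+\tau^5\Big[\tfrac12\int_0^1(w-gy^2)_+^2\,dy+o(1)\Big].$$

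*(ii) For $w\le-\delta$, both $E\langle M^2\rangle$ and $P_N-F(0)$ are $O(\tau^K)$ for every $K$. If $\phi$ is symmetric or $\theta\le1/10$, both tend to zero as $N\to\infty$ at every sufficiently small fixed $\tau$.*

*(iii) For $w\ge\delta$, in every Gibbs state as defined in section 3.1,*
$$\operatorname{Var}R_{12}=\tau^3\Big[2\int_0^1(gy^2-w)_+\,dy+o(1)\Big].$$

For $0<w<g$ the system is therefore magnetised and its overlap fluctuates. Since $g\ge1$, this mixed phase exists in every ensemble. In the variables $\Delta_k=\lambda_k-1$ of [1], its edges $w=0$ and $w=g$ are, up to $o(\Delta_2^2)$,
$$\Delta_1=\frac{\Delta_2}2+\frac{7\kappa_4-6\kappa_3-1}8\Delta_2^2,\qquad\Delta_1=\frac{\Delta_2}2+\frac{13\kappa_4-6\kappa_3+1}8\Delta_2^2 .$$

**Corollary.** *Take $J_0=\tilde J=0$, $\rho>1$, and couplings $\pm1$ of mean $p$. Magnetisation sets in, in the sense of (i) and (ii), at*
$$\sqrt\rho\,p=1+\frac{\tau^2}{2(\rho-1)}+o(\tau^2).$$
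*Suppose $\rho>100$ and $\sqrt\rho\,p=1+\epsilon$, with $\epsilon>0$ small. Then $\liminf E\langle M^2\rangle>0$ at $\tau^2=(\rho-1)\epsilon$, whereas $E\langle M^2\rangle\to0$ at the lower temperature $\tau^2=4(\rho-1)\epsilon$.*

Indeed, here $\lambda_1=\sqrt{\lambda_2}\sqrt\rho\,p$ and $|t|=\sqrt{\lambda_2/\rho}$, while $\kappa_3$ and $\kappa_4$ are $1/(\rho-1)+O(\tau)$. Hence $w=\epsilon/\tau^2-1/(2(\rho-1))+O(\tau)$.

## 3. Cavity method and exact analysis

### 3.1 States

A *state* is a sequence of random probability measures $G_N$ on $\{\pm1\}^N$, along a subsequence on which the averages below converge. The limiting average over $G_N$ and its replicas is written $\mathbb E$. Put $r_{ab}=\lambda_2R_{ab}$, and let $\zeta$ be the law of $r=r_{12}$, with mean $\bar r$.

To form a *Gibbs state*, take the model on $N+1$ spins and delete the last spin. Add the standard vanishing mixed $p$-spin perturbation [14, ch. 3] and a field $xN^{-1/4}$ with $x\in[1,2]$. These change the pressure by $o(1)$. On average over their parameters, the fluctuations of $M$ and the errors in the Ghirlanda–Guerra identities tend to zero. We choose parameters along which this happens. By a subsequence argument, an estimate valid in all Gibbs states also holds asymptotically on average over the parameters.

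In a Gibbs state $M$ equals a constant $m$. The Ghirlanda–Guerra identities state that, for a function $\Phi$ of the overlaps of $n$ replicas,
$$n\,\mathbb E\,\Phi\psi(r_{1,n+1})=\mathbb E\Phi\int\psi\,d\zeta+\sum_{c=2}^n\mathbb E\,\Phi\psi(r_{1c}).\tag{3}$$
They imply that the overlaps are non-negative and ultrametric [14, ch. 2].

### 3.2 The cavity expansion

We use Talagrand's cavity interpolation [15]. Attach a spin $\varepsilon=\pm1$ to a state, with weight
$$V_s=\exp\Big\{\varepsilon\Big(sh+s\beta J_0M+\sqrt{s\beta^2\tilde J}\,z(\sigma)\Big)-\tfrac12s\beta^2\tilde J\Big\}\prod_{e\le{\rm Poisson}(s\rho)}(1+t_e\varepsilon\sigma_{i_e}).$$
Here $z$ is a centred Gaussian field with covariance $R_{12}$. Let $\nu_s$ be the resulting limiting average, so that $\nu_0=\mathbb E$ with $\varepsilon$ uniform.

In a Gibbs state, $\nu_1$ is the average in the $(N+1)$-spin system. Extending the perturbation to the last spin has no effect in the limit [14, ch. 3]. Symmetry between sites then gives
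$$\nu_1(\Phi\varepsilon^A)=\nu_1(\Phi Q_A),\qquad\varepsilon^A=\prod_{a\in A}\varepsilon^a,\tag{4}$$
for continuous functions $\Phi$ of the $Q_B$.

When replicas $1,\dots,n$ are in use, $\sum^*_B$ runs over the non-empty sets $B=B'\cup\{n+1,\dots,n+l\}$ with $B'\subset\{1,\dots,n\}$. Each set has weight $\binom{-n}l$. Equivalently, a sum over $l$ distinct new indices carries the factor $(-n)(-n-1)\cdots(-n-l+1)$.

An extra bond inserts $\prod_{a\le n}(1+t\varepsilon^a\sigma_i^a)/\langle1+t\varepsilon\sigma_i\rangle^n$. Expanding this, and integrating the Gaussian field by parts, gives
$$\frac d{ds}\nu_s(f)=\sum_B{}^*\,\nu_s(fq_B\varepsilon^B).\tag{5}$$
Here $q_B=\lambda_{|B|}Q_B$ for $|B|\ge2$, and $q_{\{a\}}=\bar h:=h+\lambda_1m$. The series converges absolutely, because $|\lambda_k|\le C\theta^k$ and
$$\sum_B|\text{weight}|\,y^{|B|}u^l\le\Big(\frac{1+y}{1-yu}\Big)^n\qquad(yu<1).\tag{6}$$
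By Gronwall's inequality, $\nu_s(\Phi)$ and $\mathbb E\Phi$ agree within a factor $C_n$ for $\Phi\ge0$. In particular $\omega_k=\operatorname{ess\,sup}|Q_k|$ is the same under every $\nu_s$.

Iterating (5) gives
$$\nu_s(\Phi\varepsilon^A)=\sum_j\frac{s^j}{j!}\,\mathbb E\,\Phi\sum_{B_1\triangle\cdots\triangle B_j=A}^*q_{B_1}\cdots q_{B_j}.\tag{7}$$
We use (7) only as a finite expansion. Call $\sum|B_i|$ the *size* of a term, and suppose that $\omega_k\le C_k\omega^{k/2}$ for all $k$ and $|\bar h|\le C\omega^{1/2}$. Iterate (5) $L$ times, cutting each series at $|B|<L$. Omitting all terms of size at least $L$ then costs $O(\omega^{L/2})\mathbb E|\Phi|$. The tails are controlled by (6) and the monotonicity (A.1) below.

For $A=\{1,2\}$ the expansion reads
$$\nu_s(\Phi\varepsilon^1\varepsilon^2)=\mathbb E\,\Phi\Big\{sr_{12}+s^2\bar h^2+s^2\sum_c{}^*r_{1c}r_{c2}+s^2\sum_{\{c,d\}}{}^{\!*}q_{12cd}r_{cd}+s^3\Gamma+\cdots\Big\},\tag{8}$$
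$$\Gamma=\sum_{c,d}{}^*r_{1c}r_{cd}r_{d2}-\tfrac13r_{12}^3+\tfrac12r_{12}\sum_{\{c,d\}}{}^{\!*}r_{cd}^2 .$$
Indices are distinct, except that the last sum runs over all pairs. The omitted terms have size at least 8, or have size 4 or 6 and contain odd sets.

We need two consequences of (3). First,
$$2\mathbb Er_{12}^2r_{13}^2=\mathbb Er^4+(\mathbb Er^2)^2,\qquad3\mathbb Er_{12}^2r_{34}^2=\mathbb Er^4+2(\mathbb Er^2)^2,\qquad\mathbb E\,r_{12}^2\sum_{\{c,d\}}{}^{\!*}r_{cd}^2=0.\tag{9}$$
Second, ultrametricity gives $r_{1c}r_{c2}=\psi(r_{1c})+\psi(r_{2c})$, where $\psi(u)=\frac12u^2-\frac12(u-r_{12})_+^2$. By (3), when tested against any function of the overlaps in use,
$$\sum_c{}^*r_{1c}r_{c2}\ \text{ may be replaced by }-\Omega(r_{12}),\qquad\Omega(r)=2r\bar r+\int(r-u)_+^2\,d\zeta(u).\tag{10}$$
Note that $\mathbb E\Omega=\bar r^2+\mathbb Er^2$.

### 3.3 Size of the order parameters

**Lemma 1.** *Consider a Gibbs state of the composite model with $|w|\le D$, or of the symmetrised model with $h^2\le D\tau^3$. Then $\omega_k\le C_k\tau^{k/2}$, $\bar h^2\le C\tau^3$, and*
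$$\Omega(r)=2\tau r+O(\tau^3)\quad\text{on }\operatorname{supp}\zeta.\tag{11}$$
*In the composite model, moreover, $\omega_3\le C\tau^{5/2}$.*

The proof is in Appendix A.

## 4. Symmetric sparse couplings

### 4.1 The auxiliary functional

Consider the symmetrised model with $h^2\le D\tau^3$. For a state define
$$\mathcal P=\mathcal S+\sum_{k\text{ even}}\frac{\lambda_k}{2k}\mathbb EQ_k^2,\qquad\mathcal S=\lim E\log\langle V_1\rangle_0 .$$
We use two variational bounds.

(a) A *cascade state* draws a leaf $\alpha$ of a Ruelle probability cascade, and then independent spins with means $x_i(\alpha)$. The $x_i$ are independent copies of a hierarchically generated process. For such a state, $F(h)\le\mathcal P$. This is the bound of Guerra, Franz–Leone and Panchenko–Talagrand [16]. The dense and sparse interpolations may be run together, with combined remainder $-\sum_{k\text{ even}}\frac{\lambda_k}{2k}E\langle(Q_k-Q_k')^2\rangle\le0$.

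(b) Some Gibbs state has $F(h)\ge\mathcal P-C\tau^6$. Indeed, the Aizenman–Sims–Starr scheme [17; 14, ch. 3] supplies a Gibbs state with $F(h)\ge\mathcal S-\mathcal S'$. Here $\mathcal S'$ is the gain in $E\log Z$ from adding an independent copy of the couplings with all $\lambda_k$ divided by $N$.

Switch this copy on with a parameter $s$. By (1), $\mathcal S'=-\int_0^1\sum_{k\text{ even}}\frac{\lambda_k}{2k}E\langle Q_k^2\rangle_s\,ds$. Averages evolve as in (5), with $q_B\varepsilon^B$ replaced by $\frac12\lambda_{|B|}Q_B^2$. By Lemma 1, the only correction larger than $O(\tau^6)$ is proportional to the last expression in (9), which vanishes. This proves (b).

To expand $\mathcal P$ we use the integrated order parameter familiar from spherical models [18]:
$$\Lambda(u)=\mathbb E(r-u)_+,\qquad Y(u)=\Lambda(u)-(\tau-u)_+ .$$
On $[0,\tau]$ we have $Y'(u)=\zeta([0,u])$, so $Y$ is non-decreasing and convex there. Also $Y(0)=\bar r-\tau$. With $S=r_{12}r_{34}+r_{13}r_{24}+r_{14}r_{23}$, put
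$$\mathcal E=\tfrac12\int_0^\infty Y^2du+\int_\tau^\infty(u-\tau)\Lambda\,du,\qquad\mathcal D=\lambda_4\,\mathbb E\Big(Q_4-\frac S{1-\lambda_4}\Big)^2,$$
$$Y_*(u)=g_0\tau^2+gu^2,\qquad g_0=\tfrac52+\tfrac72\kappa_4 .$$

**Lemma 2.** *For any state obeying (3) and $\omega_k\le C_k\tau^{k/2}$,*
$$\mathcal P=p_0+\mathcal E+\frac{1-\lambda_4}8\mathcal D-\frac{h^2}2Y(0)-\int_0^\infty Y_*Y\,du+O\big(\tau\mathcal E+\tau^4\mathcal E^{1/3}+\tau^3\mathcal D^{1/2}+\tau^6\big),\tag{12}$$
*where $p_0$ does not depend on the state. Moreover,*
$$\nu_1(\varepsilon)=h\big[1-\bar r+2\tau^2+O(\tau\mathcal E^{1/3}+\tau^3)\big].\tag{13}$$

The calculation is in Appendix B.

### 4.2 Minimisation

**Lemma 3.** *Let $0<h^2\le D\tau^3$, and let $v>0$ solve $\mu(v)=h^2/\tau^3$. If $F$ is differentiable at $h$, then*
$$F'(h)=h\big[\lambda_2^{-1/2}-\big(\tfrac72\kappa_4+v+o(1)\big)\tau^2\big].$$

*Proof.* On $[0,\tau]$ set $Y_h=\max\{Y_*,(g_0+v)\tau^2\}$, so that $\int_0^\tau(Y_h-Y_*)=h^2/2$. The contribution of this interval to (12) is
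$$I(Y)=\int_0^\tau\big(\tfrac12Y^2-Y_*Y\big)-\tfrac12h^2Y(0).$$
Since $Y_h$ is constant where it exceeds $Y_*$, every non-decreasing $Y$ satisfies
$$I(Y)-I(Y_h)=\tfrac12\int_0^\tau(Y-Y_h)^2+\int_0^\tau(Y_h-Y_*)\big(Y-Y(0)\big)\ge\tfrac12\int_0^\tau(Y-Y_h)^2.\tag{14}$$
The range $u>\tau$ contributes at least $-\frac12\int_\tau^{C\tau}(Y_*-u+\tau)_+^2\ge-C\tau^6$.

*A trial state.* Take $\Lambda=\tau-u+Y_h$ on $[0,\tau]$, and continue it linearly until it vanishes. This function is convex with slope in $[-1,0]$, so it defines a law $\zeta$. Approximate $\zeta$ arbitrarily well by a finite cascade, and let $y(\alpha)$ be the hierarchical Gaussian field with covariance $r/\lambda_2$.

Let $W$ equal $1/(1-\lambda_4)$ with probability $1-\lambda_4$, and $0$ otherwise. Take $x(\alpha)=\sqrt W\,y(\alpha)$, clipped to $[-1,1]$. Clipping changes the multi-overlaps by $O(e^{-c/\tau})$. Since $EW=1$ and $EW^2=1/(1-\lambda_4)$, Wick's formula gives $Q_4=\lambda_2^{-2}S/(1-\lambda_4)$ up to this error, so $\mathcal D=O(\tau^6)$.

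This state obeys the hypotheses of Lemma 2 and has $\mathcal E=O(\tau^5)$. The range $u>\tau$ contributes $O(\tau^6)$. By (a),
$$F(h)\le p_0+I(Y_h)+C\tau^{11/2}.$$

*The Gibbs state.* Now take the state from (b). We have $Y(0)\le\tau^{-1}\int_0^\tau Y$, and $Y$ is supported in $[0,C\tau]$. The two linear terms subtracted in (12) are therefore at most $C\tau^{5/2}\mathcal E^{1/2}$. Comparison with the trial state gives $\mathcal E+\mathcal D\le C\tau^5$.

The error in (12) is then $O(\tau^{11/2})$, and (14) yields
$$\int_0^\tau(Y-Y_h)^2\le C\tau^{11/2}.$$
The means of $Y$ over $[0,\delta\tau]$ and $[0,2\delta\tau]$ are thus within $C(\delta\tau^2+\delta^{-1/2}\tau^{9/4})$ of $Y_h(0)$. Monotonicity and convexity give $2Y(u)-Y(2u)\le Y(0)\le Y(u)$. Averaging over $u\le\delta\tau$, with $\delta$ arbitrarily small, we obtain
$$\bar r=\tau+(g_0+v+o(1))\tau^2 .$$
By convexity of $F$ and (4), $F'(h)=m=\nu_1(\varepsilon)$. Now use (13) and $\lambda_2^{-1/2}=1-\tau-\tau^2/2+O(\tau^3)$. ∎

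### 4.3 Onset of magnetisation

Let $\phi$ be symmetric, so that $\lambda_1=\beta J_0$ and $\kappa_3=0$. The Hubbard–Stratonovich transformation and concentration of the pressure give, as in [19],
$$P^{\rm sym}(w):=\lim P_N=\max_h\big[F(h)-h^2/2\lambda_1\big].$$
Where $P^{\rm sym}$ is differentiable in $\lambda_1$, every maximiser $h_*$ has $h_*^2=\lambda_1^2m^2$. This is $O(\tau^3)$ by Lemma 1. The bound extends to all $\lambda_1$ in our range, because $|h_*|$ is non-decreasing in $\lambda_1$.

At a non-zero maximiser the convex function $F$ is differentiable, with $F'(h_*)=h_*/\lambda_1$. Lemma 3 and (2) then give $v=w+o(1)$.

For $w\le-\delta$ this is impossible, so $h_*=0$. For $w\ge\delta$, Lemma 3 gives $F'(h)>h/\lambda_1$ at almost all small $h>0$, so $h_*\ne0$. In all cases $h_*^2=\tau^3(\mu(w)+o(1))$. Integrating $\partial P^{\rm sym}/\partial\lambda_1=h_*^2/2\lambda_1^2$ gives
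$$P^{\rm sym}(w)=F(0)+\tau^5\Big[\tfrac12\int_0^1(w-gy^2)_+^2dy+o(1)\Big],\qquad P^{\rm sym}(w)=F(0)\ \text{ for }w\le-\delta.\tag{15}$$

## 5. Biased sparse couplings

### 5.1 The odd order parameters

A bias introduces all the odd terms in (1). We show that they are controlled by $m$, with errors proportional to $m$.

**Lemma 4.** *In a Gibbs state of the composite model, with $c=3\tau m/(1-\lambda_3)$,*
$$\nu_1\big((Q_3-c)^2\big)+\sum_{k\ge5\text{ odd}}\theta^k\nu_1(Q_k^2)\le C\tau^{9/4}m^2+e .$$
*Here $e=O(\tau^K)$ for any prescribed $K$, and $e=0$ if $\theta\le1/10$.*

*Proof.* Define $\nu'_s$ from $\nu_1$ by reversing each sparse bond of $\varepsilon$ with probability $(1-s)/2$, and multiplying its dense bias by $s$. Then $\nu'_1=\nu_1$, and $\nu'_s$ obeys (5) with only odd sets $B$. At $s=0$ the law is symmetric under $\varepsilon\to-\varepsilon$. For odd $k=|A|$, equation (4) therefore gives
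$$\nu_1(\Phi Q_A)=\int_0^1ds\sum_{|B|\text{ odd}}{}^{\!\!*}\ \lambda_{|B|}\,\nu'_s\big(\Phi\,\varepsilon^{A\triangle B}Q_B\big).\tag{16}$$
Write
$$\|\Phi\|^2=\sup_s\nu'_s(\Phi^2),\qquad\eta_k=\|Q_k\|,\qquad X=\sup_{k\ge3\text{ odd}}2^{-k}\eta_k .$$

First let $\theta=1/10$. Replace $\nu'_s$ by $\nu_1$ in (16), and estimate the difference by differentiating in $s$ once more. The new odd factor is $O(\tau^{3/2})$ by Lemma 1. Its series has total weight at most $Cu^{k+l}$, where $u=(1+\theta)/(1-\theta)$. By Cauchy–Schwarz and (6) with $y=2\theta$, the error is at most
$$C\tau^{3/2}\|\Phi\|(X+|m|)\Big[\frac{u(1+2\theta)}{1-2\theta u}\Big]^k .$$
The bracket equals $33/17<2$.

Next use (4) to replace $\varepsilon^{A\triangle B}$ by $Q_{A\triangle B}$, which is $O(\tau)$ unless $B=A$. We obtain
$$(1-\lambda_k\mathbf 1_{k\ge3})\,\nu_1(\Phi Q_A)=\lambda_1m\sum_a{}^*\nu_1(\Phi Q_{A\triangle\{a\}})+O\big(2^k\|\Phi\|(\tau X+\tau^{3/2}|m|)\big).\tag{17}$$
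Differentiation in $s$ likewise gives
$$\eta_k^2\le\nu_1(Q_k^2)+C2^k\tau^{3/2}\eta_k(X+|m|).$$
The sum $\sum^*_aQ_{A\triangle\{a\}}$ is $O(\tau)$ for $k=3$, and $O(k\tau^2)$ for $k\ge5$. Taking $\Phi=Q_A$ in (17) therefore gives
$$\eta_k\le C\tau|m|\mathbf 1_{k=3}+C2^k(\tau X+\tau^{3/2}|m|).$$
Since $X$ is finite, it follows that $X\le C\tau|m|$, and that $\eta_k\le C2^k\tau^{3/2}|m|$ for $k\ge5$. As $4\theta<1$, this bounds the sum in the lemma. It also settles the case $m=0$.

If $m\ne0$, take $k=1$ and $\Phi=1$ in (17). This gives $1/\lambda_1=1-\nu_1(R_{12})+O(\tau^{3/2})$, so $\bar r=\tau+O(\tau^{3/2})$. Averaging (11) gives $\operatorname{Var}r=2\bar r(\tau-\bar r)+O(\tau^3)$. Hence
$$\mathbb E(r-\tau)^2\le C\tau^{5/2}.\tag{18}$$
For $k=3$ the sum in (17) involves $R_{12}+R_{13}+R_{23}-3Q_4$, which is now $3\tau+O(\tau^{5/4})$ in $L^2$. Choosing $\Phi=Q_3-c$, for which $\|\Phi\|\le C\tau|m|$, proves the claim.

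For general $\theta$, fix a large $L$. Restrict $k$, the supremum defining $X$, and the series (16) to sets of size at most $L$. All remaining series involve boundedly many replicas and converge by (6). The cut adds an error $O(\tau^{L/2})\|\Phi\|$ to (17), and $Q_k^2=O(\tau^L)$ for $k>L$.

If $|m|\ge\tau^{L/2-2}$, these errors are absorbed and the argument above applies. Otherwise it gives $X\le C(\tau|m|+\tau^{L/2})$, and every term in the lemma is $O(\tau^{L-4})$. ∎

### 5.2 Removing the bias

Multiply all odd $T_k$ by $s\in[0,1]$, by randomising the signs of the sparse couplings. This leaves $\tau$, $\kappa_4$ and $F$ unchanged. Adjust $J_0$ so that $w(s)=w\pm\delta(1-s)$. By (2),
$$\dot\lambda_1=\big[\dot w-3\dot\lambda_3/(1-\lambda_3)^2\big]\tau^2 .$$
By (1) and Lemma 4, the derivative of the pressure in any Gibbs state is
$$\tfrac12\dot\lambda_1m^2+\tfrac16\dot\lambda_3c^2+o(\tau^2)m^2+O(e)=\tfrac12\big(\dot w+o(1)\big)\tau^2m^2+O(e).$$
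Apart from $O(e)$, it has the sign of $\dot w$. Averaging over the perturbation and integrating in $s$ gives
$$P^{\rm sym}(w-\delta)-Ce\le\liminf P_N\le\limsup P_N\le P^{\rm sym}(w+\delta)+Ce .$$

Together with (15), this proves the statements on the pressure in (i) and (ii). The statements on $E\langle M^2\rangle=2\,\partial P_N/\partial\lambda_1$ follow from convexity in $J_0$, by taking difference quotients in $w$. The same argument gives $m^2=\tau^3(\mu(w)+o(1))$ in every Gibbs state.

### 5.3 The mixed phase

Let $w\ge\delta$, so that $|m|$ is of order $\tau^{3/2}$. By (18) and Lemma 4, $r=\tau+o(\tau)$ and $q_{123}=3\kappa_3\tau m+o(\tau|m|)$ in $L^2$. Equations (4) and (7) with $|A|=4$ give $(1-\lambda_4)Q_4=S+O(\tau^3)$. Hence $q_{1234}=3\kappa_4\tau^2+o(\tau^2)$ in $L^2$.

First take $A=\{1\}$. Using $\bar h=O(\tau^{3/2})$ and $\omega_3=O(\tau^{5/2})$, the expansion (7) becomes
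$$m=\bar h\Big(1-\bar r+\mathbb E\sum_{c,d}{}^*r_{1c}r_{cd}\Big)+\mathbb E\sum_{\{c,d\}}{}^{\!*}q_{1cd}r_{cd}+o(\tau^2|m|).$$
The two sums have multiplicities $2$ and $1$. Thus $1/\lambda_1=1-\bar r+(2+3\kappa_3+o(1))\tau^2$, and by (2),
$$\bar r=\tau+(g_0+w+o(1))\tau^2 .$$

Next take $\Phi=1$ in (4) and (8). The sums $\sum^*r_{cd}^2$ on both sides have total multiplicity zero, so they contribute $o(\tau^3)$. The path sum in $\Gamma$ has multiplicity $6$, and the sum involving $q_{12cd}$ has multiplicity $3$. Using (10),
$$\operatorname{Var}r=\bar h^2-2\bar r(\bar r-\tau)+\big(\tfrac{17}3+9\kappa_4\big)\tau^3+o(\tau^3)=\tau^3\big[\mu(w)-2w+\tfrac23g+o(1)\big].\tag{19}$$
Since $\mu(w)-2w+\frac23g=2\int_0^1(gy^2-w)_+dy$, this proves (iii) and completes the proof of the theorem. ∎

## 6. Conclusion

Near the triple point, the sparse bonds affect the phase diagram at second order only through $\kappa_3$ and $\kappa_4$. They shift the onset of magnetisation by $(\frac72\kappa_4-3\kappa_3)\tau^2$ and widen the mixed phase by the factor $1+3\kappa_4$. The disappearance of the mixed phase suggested by the restricted stability analysis of [1] does not occur, as its authors suspected.

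Without sparse bonds, the onset reduces to the vertical SK line. For the ±J model on an Erdős–Rényi graph it bends by $\tau^2/(2(\rho-1))$. RSB is essential to this coefficient: formally setting the magnetisation and the variance to zero in (19) would put the onset at $w=g/3$.

Some questions remain open. For biased sparse couplings with $\theta>1/10$, we have shown that the spin glass magnetisation vanishes to all orders, but not that it is exactly zero. For $w>g$ we have shown that the overlap variance is $o(\tau^3)$, which is weaker than exact replica symmetry. Unaligned ensembles and low temperatures are not treated.

## Appendix A. Proof of Lemma 1

Put $\omega=\max(\omega_2,\tau)$.

**Smallness.** Up to bounded factors, the mean normalised weight of a configuration is $2^{-N}e^{N(\lambda_1M^2/2+hM)}$. The mean weight of a pair is the product of two such factors times $e^{N\lambda_2R_{12}^2/2}$. The fraction of configurations with $M=x$, or of pairs with $R_{12}=x$, is at most $e^{-N(x^2/2+x^4/12)}$.

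Restricted to $|M|\le1/N$, the partition function thus has mean $e^{o(N)}$ and second moment at most $e^{CN\tau^2+o(N)}$. Deviations of $N^{-1}\log Z$ by $\delta\le1$ have probability at most $Ce^{-cN\delta^2}$. With the Paley–Zygmund inequality, this gives $\liminf P_N\ge-C\tau$.

By Markov's inequality, the Gibbs weight of $|M|\ge\delta$ is exponentially small when $\delta^4\gg\tau$. So is the weight of $|R_{12}|\ge\delta'$ when $\delta'^4\gg\delta^2$. The perturbation is uniformly $o(N)$ and does not affect these bounds. Hence $\omega\to0$ as $\tau\to0$.

**Higher overlaps.** The moment $\mathbb EQ_k^{2p}$ is the limiting mean of $\langle\sigma_{i_1}\cdots\sigma_{i_{2p}}\rangle^k$ over disorder and sites. Letting $p\to\infty$, and setting $\omega_0=1$, we find
$$\omega_l\le\omega_k\quad(l\ge k,\ k\text{ even}),\qquad\omega_k^2\le\omega_{k-1}\omega_{k+1}\quad(k\text{ odd}).\tag{A.1}$$
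In particular $|\bar h|\le C\omega^{1/2}$.

We prove $\omega_k\le C_k\omega^{k/2}$ by induction on even $k\ge4$; odd $k$ then follow from (A.1). Put $\xi=\max(\omega^{1/2},\omega_k^{1/k})$. By the induction hypothesis and (A.1),
$$\omega_l\le C\omega^{1/2}\xi^{l-1}\quad(l<k),\qquad\omega_l\le\min(\omega,\xi^k)\quad(l\ge k).$$
Any product of two or more $q_B$ of total size at least $k$ is therefore $O(\omega^{1/2}\xi^{k-1})$.

Apply (4) with $|A|=k$ and $\Phi=\Phi(Q_A)\ge0$, and iterate (5) $k$ times. Cut the series so far out that the tail of the first one is at most $\frac12(1-\lambda_k)\omega_k\mathbb E\Phi$. The only single-factor term in the expansion is $\lambda_kQ_A$. Also
$$\nu_1(\Phi Q_A)=\mathbb E\Phi Q_A+O(\omega^{1/2}\omega_k)\mathbb E\Phi .$$
Concentrating $\Phi$ near the extreme value of $Q_A$ gives $\omega_k\le C\omega^{1/2}\xi^{k-1}$. Hence $\xi\le C\omega^{1/2}$.

**The overlap equation.** The expansion (7) is now available. With $A=\emptyset$, its term of size two is $\frac12\sum_a^*\bar h^2=0$. Combining (4), (8) and (10), and using $r-R=2\tau r$, we get
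$$\Omega(r)=2\tau r+\bar h^2+O(|\bar h|\omega^{3/2}+\omega^3)\quad\text{on }\operatorname{supp}\zeta.\tag{A.2}$$
At the top of the support, $\Omega(r)=r^2+\mathbb Er^2\ge r^2$. Therefore $\omega\le C(\tau+|\bar h|)$. This finishes the proof for the symmetrised model.

**The magnetisation.** In the composite model, (4) and (7) with $|A|=3$ give
$$\omega_3\le C(|m|\omega+\omega^{5/2}).$$
With $|A|=1$ they then give
$$m=\lambda_1m(1-\bar r)+O(|m|^3+|m|\omega^2+\omega^{7/2}).$$
If $|m|\ge\omega^{3/2}$, then $\bar r-\tau=O(m^2+\omega^2)$, because $1/\lambda_1=1-\tau+O(\tau^2)$.

At the bottom of the support, $\Omega(r)=2r\bar r$. So (A.2) gives
$$\bar h^2\le C(\omega m^2+|\bar h|\omega^{3/2}+\omega^3).$$
In either case $m^2\le C\omega^3$. It follows that $\omega\le C\tau$, and all the assertions hold. ∎

## Appendix B. Proof of Lemma 2

The function $Y$ is 1-Lipschitz, so $\sup|Y|\le C\mathcal E^{1/3}$. Hence
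$$\mathbb E|r-\tau|=2Y(\tau)-Y(0)=O(\mathcal E^{1/3}).\tag{B.1}$$

**The field.** Hold the state fixed and vary the field on $\varepsilon$. Then $\partial_h\mathcal S=\nu_1(\varepsilon)$, which vanishes at $h=0$ by symmetry of the couplings. By (8) and (10),
$$\partial_h^2\mathcal S=1-\nu_1(\varepsilon^1\varepsilon^2)=1-\bar r+\bar r^2+\mathbb Er^2+O(\tau^3).$$
With (B.1), one integration gives (13). A second integration gives the term $-\frac12h^2Y(0)$ in (12), up to a constant and the stated error.

**Zero field.** Write $q_k=\lambda_kQ_k$. Differentiation in $s$ gives
$$\mathcal S=-\int_0^1ds\sum_{k\text{ even}}\frac1k\,\nu_s(q_k\varepsilon^1\cdots\varepsilon^k).$$
Let $C_4=\mathbb Er_{12}r_{23}r_{34}r_{41}$. By (8)–(10), the term $k=2$ contributes, through size 8,
$$-\tfrac14\mathbb Er^2+\tfrac16\mathbb Er\Omega-\tfrac18\big(6C_4-\tfrac13\mathbb Er^4\big)-\tfrac16\mathbb Eq_4S .$$
The term $k=4$ contributes $-\frac18\mathbb Eq_4^2-\frac1{12}\mathbb Eq_4S$. Adding $\sum\lambda_k\mathbb EQ_k^2/2k$ and completing the square in $Q_4$ gives
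$$\mathcal P=\tfrac16\mathbb Er\Omega-\tfrac\tau2\mathbb Er^2-\tfrac18\big(6C_4-\tfrac13\mathbb Er^4+\kappa_4\mathbb ES^2\big)+\tfrac{1-\lambda_4}8\mathcal D+\mathbb E\Pi+O(\tau^6).\tag{B.2}$$

Here $\Pi$ collects the terms of size 10. It is a fixed polynomial in the $r_{ab}$ and $q_{abcd}$, since a term containing a set of six or more replicas has size at least 12. Replace each $r_{ab}$ by $\tau$ and each $q_{abcd}$ by $3\kappa_4\tau^2$. By (B.1), $\mathbb E\Pi$ is then a state-independent constant plus $O(\tau^4\mathcal E^{1/3}+\tau^3\mathcal D^{1/2})$.

**Cubic terms.** If $f(0)=f'(0)=0$, then $\mathbb Ef(r)=\int f''\Lambda$. Also $\Omega'(u)=2(u+\Lambda(u))$. Taking $f=u\Omega$ and integrating by parts gives $\mathbb Er\Omega=\int(3\Lambda^2+6u\Lambda)$. Therefore
$$\tfrac16\mathbb Er\Omega-\tfrac\tau2\mathbb Er^2=\int\big[\tfrac12\Lambda^2+(u-\tau)\Lambda\big]=-\tfrac16\tau^3+\mathcal E.\tag{B.3}$$

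**Quartic terms.** Applying (10) twice gives $\mathbb E\Omega^2=6C_4-2\mathbb Er_{13}^2r_{23}^2$. Furthermore,
$$\Omega(r)-2\tau r=2\int_0^rY+(r-\tau)_+^2 .$$
The mean square of this expression is $O(\tau\mathcal E)$, because $r\le C\tau$ and $\mathbb E(r-\tau)_+^3=6\int_\tau^\infty(u-\tau)\Lambda$. Expanding the square and using (B.3),
$$\mathbb E\Omega^2=8\tau^2\mathbb Er^2-4\tau^4+O(\tau\mathcal E).$$

Next,
$$\mathbb Er^2=\tau^2+2\int Y,\qquad\mathbb Er^4=\tau^4+12\int u^2Y.\tag{B.4}$$
The first identity implies $(\mathbb Er^2)^2=2\tau^2\mathbb Er^2-\tau^4+O(\tau\mathcal E)$. Use (9) and $\mathbb ES^2=3\mathbb Er_{12}^2r_{34}^2+6C_4$. Up to $O(\tau\mathcal E)$, we find
$$6C_4=\mathbb Er^4+10\tau^2\mathbb Er^2-5\tau^4,\qquad\mathbb ES^2=2\mathbb Er^4+14\tau^2\mathbb Er^2-7\tau^4 .$$
By (B.4), the quartic terms in (B.2) equal a constant minus
$$\int\big[(\tfrac52+\tfrac72\kappa_4)\tau^2+(1+3\kappa_4)u^2\big]Y\,du=\int Y_*Y\,du,$$
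with error $O(\tau\mathcal E)$. This proves (12). ∎
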